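\documentclass[notitlepage,onecolumn,aps,pra,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Stable dark-bright ring solitons at arbitrarily large atom numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dark-bright ring solitons in a harmonically trapped, two-dimensional binary condensate. These states have been found numerically to be stable in a window of small dark atom numbers $N_1$. For equal couplings we prove that the window grows in proportion to the bright atom number $N_2$: for all large $N_2$, the onset of instability obeys $cN_2\le N_1^{\rm cr}<N_2$ with an absolute constant $c>0$. Spectrally stable rings therefore exist arbitrarily deep in the Thomas-Fermi regime. Near the linear limit we obtain the critical ratio $N_1/N_2$ in closed form for all repulsive couplings. Finally, for equal couplings we show that a stability window exists for all but finitely many values of $N_2$.
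\end{abstract}

\maketitle

{\it Introduction.} Mixtures of Bose-Einstein condensates support nonlinear waves that a single repulsive component cannot sustain. The best-known example is the dark-bright (DB) soliton \cite{busch,becker,hamner}. A second component can also protect an otherwise fragile structure. A case in point is the ring dark soliton, which on its own decays into vortices \cite{theocharis,herring}.

Stockhofe, Kevrekidis, Frantzeskakis and Schmelcher \cite{source} found numerically that filling the ring with $N_2$ bright atoms makes it stable at small dark atom numbers $N_1$. They described the end of this window, for small $N_2$, by a two-mode model. Later work has mapped further bifurcations of the DB ring \cite{deflation} and found stable three-dimensional DB shells at low chemical potentials \cite{shell}. Near the linear limit, one-dimensional two-component states have been analyzed by means of Krein signatures \cite{xu}. To our knowledge, the stability of the DB ring has not been proved in any regime, and the size of its window at large atom numbers is not known.

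In this work we prove stabilization by filling, with all perturbation modes taken into account. For equal couplings the window turns out to grow linearly with $N_2$, so that a stable ring can hold arbitrarily many dark atoms. The reason is that at large density the negative-energy modes of the ring become slow spin modes, which cannot resonate with sound. The dark component disturbs their spectrum only through the ratio $N_1/N_2$.

{\it Theoretical Analysis.} We use the Gross-Pitaevskii model of Ref.~\cite{source} with repulsive interactions,
\begin{equation}
\rmi\partial_t\psi_1=(h+g_1|\psi_1|^2+|\psi_2|^2)\psi_1,\qquad
\rmi\partial_t\psi_2=(h+|\psi_1|^2+g_2|\psi_2|^2)\psi_2,
\end{equation}
where $h=-\frac12\Delta+\frac12r^2$ and $(r,\vartheta)$ are polar coordinates. In two dimensions, scaling the trap frequency to one does not change $N_j=\int|\psi_j|^2$. A DB ring is a finite-energy solution $\psi_j=e^{-\rmi\mu_jt}\phi_j(r)$ with real $\Phi=(\phi_1,\phi_2)$, such that $\phi_2>0$, $\phi_1(0)>0$, and $\phi_1$ has exactly one node. Its Bogolyubov-de Gennes (BdG) equations are
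\begin{equation}
\Omega p=Lq,\qquad \Omega q=Mp,\qquad M=L+2K,\qquad
K=\begin{pmatrix}g_1\phi_1^2&\phi_1\phi_2\\ \phi_1\phi_2&g_2\phi_2^2\end{pmatrix},
\label{bdg}
\end{equation}
with $L={\rm diag}(h+g_1\phi_1^2+\phi_2^2-\mu_1,\ h+\phi_1^2+g_2\phi_2^2-\mu_2)$. The spectrum is discrete and splits into sectors $\propto e^{\rmi m\vartheta}$, of which we need only $m\ge0$. As in Ref.~\cite{source}, ``stable'' means that every $\Omega$ is real. We write $N_1^{\rm cr}(N_2)$ for the infimum of the $N_1$ at which the ring is unstable. We will prove three statements.

\begin{itemize}
\item[(A)] Let $g_1=g_2=1$. There is exactly one DB ring for each $0<N_1\le N_2$, and there are constants $c,N_*>0$ such that
\begin{equation}
cN_2\le N_1^{\rm cr}(N_2)<N_2\qquad\text{for all }N_2\ge N_*.
\label{main}
\end{equation}
\item[(B)] Let $g_1,g_2>0$, $\nu=N_1/N_2$, and
\begin{equation}
\nu_c=\frac1{g_1}\quad(g_1\ge1),\qquad
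\nu_c=\frac{3}{8-5g_1+4\sqrt{(1-g_1)(4-g_1)}}\quad(g_1<1).
\label{nuc}
\end{equation}
For small $N_2$, the ring that bifurcates from the linear limit is stable if $0<\nu<\nu_c$ and unstable if $\nu>\nu_c$. This holds uniformly for bounded $\nu$ that stay away from $\nu_c$.
\item[(C)] Let $g_1=g_2=1$. There is a finite set $\mathcal R\subset(0,\infty)$ with the following property. For each $\eta>0$ there is $c_\eta>0$ such that the ring is stable whenever ${\rm dist}(N_2,\mathcal R)\ge\eta$ and $0<N_1\le c_\eta N_2$.
\end{itemize}
Steps 1--5 prove (A), step 6 proves (B), and step 7 proves (C). Except in step 6 we take $g_1=g_2=1$.

\medskip
{\it 1. The branch of rings.} Put $\rho=\phi_1^2+\phi_2^2$ and $H=h+\rho$. The eigenvalues $\lambda_{n,m}$, $n\ge0$, of $H$ in sector $m$ are simple and strictly increasing in $n$ and $m$. By Sturm's theorem, a ring has $\mu_2=\lambda_{0,0}$ and $\mu_1=\lambda_{1,0}$.

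To construct it we use convexity in the density matrix, a device familiar from mixed-state Schr\"odinger systems \cite{mrw,chen}. We minimize $\tr(h\gamma)+\frac12\int\rho_\gamma^2$ over operators $\gamma$ on radial functions, with density $\rho_\gamma$, subject to $0\le\gamma\le N_2$ and $\tr\gamma=N_1+N_2$. Since $h$ has compact resolvent, a minimizing sequence has a subsequence that converges in trace norm. By Fatou's lemma the limit is a minimizer. It also minimizes the linear functional $\tr(H\,\cdot)$, where $H=h+\rho_\gamma$. Hence it places $N_2$ atoms in the lowest radial level of $H$ and $N_1$ in the next, and this is a DB ring.

Conversely, every ring minimizes $\tr(H\,\cdot)$ for its own $H$. For two rings with the same atom numbers, adding $\tr H(\gamma'-\gamma)\ge0$ and $\tr H'(\gamma-\gamma')\ge0$ gives $\int(\rho-\rho')^2\le0$. The two rings therefore coincide.

The maximum principle, applied to
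\begin{equation}
\tfrac14\Delta\rho\ge(\tfrac12r^2+\rho-\mu_1)\rho,
\label{sub}
\end{equation}
gives $\rho\le\mu_1$. For bounded atom numbers, the energy bounds $\|\rho\|_2$, and the min-max principle then bounds $\mu_1$. Thus $\Phi$ is bounded in the domain of $h$, which embeds compactly in $L^2\cap L^\infty$. By uniqueness, $\Phi\in L^\infty$ and the $\lambda_{n,m}$ depend continuously on $(N_1,N_2)$. This includes $N_1=0$, where we set $\phi_1=0$ and $\mu_1=\lambda_{1,0}$.

\medskip
{\it 2. Stability criteria.} The following are versions of standard Krein-signature arguments \cite{kp}. Every solution of Eq.~(\ref{bdg}) satisfies
\begin{equation}
\langle p,Mp\rangle=\Omega\langle p,q\rangle,\qquad
\langle p,Mp\rangle\langle q,Lq\rangle=\Omega^2|\langle p,q\rangle|^2.
\label{prod}
\end{equation}
So $\Omega$ is real if $\langle p,Mp\rangle>0$ and $\langle q,Lq\rangle\ge0$. Note also that $M\ge L$, because $K=\Phi\Phi^T$.

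(i) {\it The sector $m=0$ is stable for $0<N_1<N_2$.} Let $\delta=\mu_1-\mu_2$ and $e_\pm=(\phi_2,\pm\phi_1)$. Then $Le_+=-\delta e_-$ and $Me_-=-\delta e_+$. For non-real $\Omega$, Eq.~(\ref{bdg}) therefore forces $\langle e_+,p\rangle=\langle e_-,q\rangle=0$. Thus both $y=p$ and $y=q$ obey $|\langle\phi_2,y_1\rangle|=|\langle\phi_1,y_2\rangle|=:k$. The only negative eigenvalue of $L$ contributes $-\delta k^2/N_2$ to $\langle y,Ly\rangle$, while the eigenvector $(0,\phi_1)$ contributes $\delta k^2/N_1$. Hence $\langle y,Ly\rangle\ge0$, with equality only on $\ker L$. As $0\ne p\perp\ker L$, Eq.~(\ref{prod}) makes $\Omega$ real, a contradiction.

(ii) {\it A sector $m\ge1$ with $\lambda_{0,m}>\mu_1$ is stable,} since there $M\ge L>0$.

Now let $m\ge1$ and $\lambda_{0,m}<\mu_1$. Then $L$ is invertible with exactly one negative eigenvalue, and $M$ has at most one. Equation~(\ref{bdg}) becomes $Mp=\Omega^2L^{-1}p$. The form $[p,p']=\langle p,L^{-1}p'\rangle$ is positive definite on the $[\,,]$-orthogonal complement of any vector on which it is negative.

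(iii) {\it The sector is stable if $M$ has a negative direction and $M-zL^{-1}>0$ for some $z>0$.} Any mode has $(\Omega^2-z)[p,p]>0$, so $\Omega^2$ is real. If $\Omega^2<0$, then $[p,p]<0$ and $\langle p,Mp\rangle>0$. The complement of $p$ is also $M$-orthogonal to $p$, and on it $M\ge zL^{-1}\ge0$. This gives $M\ge0$, a contradiction.

(iv) {\it The sector is stable if it has a mode $p_0$ with $\Omega_0^2>0$ and $[p_0,p_0]<0$.} A mode $p$ with $\Omega^2\ne\Omega_0^2$ is orthogonal to $p_0$ in both forms, and both are negative on $p_0$. Hence $\Omega^2=\langle p,Mp\rangle/[p,p]\ge0$.

(v) {\it The sector is unstable if $M>0$,} since the compact self-adjoint operator $M^{-1/2}L^{-1}M^{-1/2}$ then has a negative eigenvalue $\Omega^{-2}$.

\medskip
{\it 3. The limit of large densities.} Take any sequence of rings with $N_1\le N_2\to\infty$. Since $\int r^2\rho\le2\mu_1\int\rho$, at least half of the atoms lie in $r^2\le4\mu_1$. With $\rho\le\mu_1$ this gives $N_1+N_2\le8\pi\mu_1^2$, so $\varepsilon=1/(2\mu_1)\to0$.

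In steps 3--5 we measure lengths in units of $\sqrt{2\mu_1}$ and densities in units of $\mu_1$, and we multiply $L$, $M$ and $\Omega$ by $4\mu_1$. Then $\rho\le1$, $\int\rho\le4\pi$, and
\begin{gather}
A=-\Delta+W,\qquad W=\varepsilon^{-2}(r^2+\rho-1)+\Lambda,\qquad A\phi_2=0,\qquad A\phi_1=\Lambda\phi_1,\nonumber\\
L={\rm diag}(A-\Lambda,A),\qquad M=L+2\varepsilon^{-2}\Phi\Phi^T.
\end{gather}
The eigenvalues of $A$ are $\ell_{n,m}=4\mu_1(\lambda_{n,m}-\mu_2)\ge0$, and $\Lambda=\ell_{1,0}$. Integration by parts gives
\begin{equation}
\int\phi_j^2|\nabla f|^2=\langle\phi_jf,(A-\Lambda\delta_{j1})\phi_jf\rangle
\ge\varepsilon^{-2}\int(r^2-1)\phi_j^2|f|^2.
\label{gs}
\end{equation}
The choice $f=(r-1)_+$, together with $\rho\le1$, shows that $\int_{r>1}r^4\rho\to0$.

The mass $\int\rho$ stays away from zero. Otherwise two fixed radial test functions supported in $r<1/2$ would bound the second radial eigenvalue of $-\varepsilon^2\Delta+r^2+\rho$, which equals one, by $1/4+o(1)$. So $\int\phi_2^2$ stays away from zero. As $\phi_2\le1$, so does the variance of $r^2$ under the weight $\phi_2^2$. Using $r^2$ minus its mean as a trial function in Eq.~(\ref{gs}) shows that $\Lambda$ is bounded.

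Next we claim that
\begin{equation}
\rho\to\rho_0=(1-r^2)_+\quad\text{uniformly.}
\label{tf}
\end{equation}
Take points $x_\varepsilon\to x_*$ and put $b=1-|x_*|^2$. By elliptic estimates, a subsequence of $\Phi(x_\varepsilon+\varepsilon y)$ converges locally uniformly to a bounded solution of $-\Delta U=(b-|U|^2)U$ on the plane. The maximum principle, applied to a limit of translates at which $\sup|U|$ is attained, gives $|U|^2\le b_+$. If $b>0$, then $A\ge0$ implies $\int(b-|U|^2)\chi^2\le\int|\nabla\chi|^2$ for all test functions $\chi$. In two dimensions logarithmic cutoffs make the right side arbitrarily small, so $|U|^2=b$. This proves Eq.~(\ref{tf}) on bounded sets. For $r\ge1$, $\rho$ is subharmonic by Eq.~(\ref{sub}) and decays, so it is at most $\rho(1)\to0$.

Finally, write $\Phi=\sqrt\rho\,(\sin\theta,\cos\theta)$ with $|\theta|<\pi/2$, and $\tau=\tan\theta$. The Wronskian of the two components obeys
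\begin{equation}
r\rho\,\theta'=r\phi_2^2\,\tau'=-\Lambda\int_0^r\phi_1\phi_2\,r'\rmd r'\le0.
\label{wr}
\end{equation}
The sign follows because $\phi_1$ has one node and is orthogonal to $\phi_2$. By Eqs.~(\ref{tf}) and (\ref{wr}), $\theta'$ is uniformly bounded on compact subsets of $[0,1)$.

\medskip
{\it 4. Stability for $N_1\le cN_2$.} It suffices to show that the rings are eventually stable along every sequence with $N_2\to\infty$ and $N_1/N_2\to0$. Along such a sequence $\theta\to0$ locally uniformly in $[0,1)$. Hence $\phi_1\to0$ and $\phi_2^2\to\rho_0$ uniformly.

We must first exclude low-lying modes trapped at the edge of the cloud. For this we show that $\phi_2$ is eventually non-increasing. By Eq.~(\ref{wr}), $\tau\tau'\ge0$ outside the node, and $2\phi_2^2\tau\tau'\ge-\Lambda\tau(0)^2r$ inside it. As $\rho=\phi_2^2(1+\tau^2)$ and $\tau(0)\to0$, we have
\[
\varepsilon^2W'=2r+\rho'\ge r\,[2-\Lambda\tau(0)^2]>0\qquad\text{wherever }\phi_2'>0.
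\]
On a maximal interval where $\phi_2'>0$, the function $r\phi_2'$ rises from zero and returns to zero. Since $(r\phi_2')'=rW\phi_2$, the increasing function $W$ would be positive first and negative later. So no such interval exists.

Now let $f$ run through a sequence in a fixed sector with $\int\phi_2^2(|f|^2+|\nabla f|^2)$ bounded. On disks of radius less than one, Rellich's theorem applies. For $1/2\le r\le2$, monotonicity gives
\[
\phi_2(r)|f(r)|\le|f(1/2)|+\int_{1/2}^r\phi_2|f'|\,\rmd r'\le C,
\]
so $\phi_2f$ has mass $O(\eta)$ in $|r-1|<\eta$. Its mass in $r>1+\eta$ tends to zero, by Eq.~(\ref{gs}) applied to $f\min\{(r-1)_+,1\}$. A subsequence of $\phi_2f$ therefore converges in $L^2$ to some $\sqrt{\rho_0}f_\infty$, and $\int\rho_0|\nabla f_\infty|^2\le\liminf\int\phi_2^2|\nabla f|^2$.

Let $\Lambda_{n,m}$ be the min-max values of $\int\rho_0|\nabla f|^2/\int\rho_0|f|^2$ in sector $m$. Polynomials are dense in the domain of this quotient: one first dilates $f$, using that $\rho_0$ decreases, and then approximates in $H^1$ of the disk. Smooth trial functions give $\limsup\ell_{n,m}\le\Lambda_{n,m}$, and the compactness just proved gives the reverse inequality. Thus $\ell_{n,m}\to\Lambda_{n,m}$. The function $f=r^me^{\rmi m\vartheta}$ has quotient $2m(m+2)$, which is at most $16$ for $m=1,2$. Below we verify that
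\begin{equation}
18<\Lambda_{1,0}<\tfrac{39}{2},\qquad\Lambda_{0,1}>5,\qquad\Lambda_{1,1}>34,\qquad\Lambda_{0,3}>20.
\label{bounds}
\end{equation}

The sector $m=0$ is stable by (i). Eventually $\ell_{0,3}>\Lambda$, so all $m\ge3$ are stable by (ii). For $m=1,2$ we have $\ell_{0,m}<\Lambda$, and we check (iii). With $f=r^me^{\rmi m\vartheta}$ and $p=f\,(\phi_2,-\phi_1)$, the large term in $M$ drops out and
\[
\langle p,Mp\rangle=\int\rho|\nabla f|^2-\Lambda\int(\phi_2^2-\phi_1^2)|f|^2
\to[2m(m+2)-\Lambda_{1,0}]\int\rho_0|f|^2<0.
\]
Choose $z=(29/2)^2$. By Eq.~(\ref{bounds}), the negative eigenvalue of $L$ has a limit in $(-29/2,0)$. Its positive eigenvalues stay above $29/2$ by a fixed margin, except possibly the eigenvalue $\ell_{0,m}>5$ of the bright component. Let $\chi_m$ be the normalized eigenfunction of $A$ for $\ell_{0,m}$. Since $\ell-z/\ell>0$ for $-\sqrt z<\ell<0$ and for $\ell>\sqrt z$, there are fixed $c_0,C_0>0$ with
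\begin{equation}
\langle p,(M-zL^{-1})p\rangle\ge c_0\|p\|^2-C_0|\langle\chi_m,p_2\rangle|^2
+2\varepsilon^{-2}\|\phi_1p_1+\phi_2p_2\|^2.
\label{coer}
\end{equation}
Suppose the left side were non-positive along a subsequence with $\|p\|=1$. The last term then forces $\phi_2p_2\to0$ in $L^2$, so $p_2\to0$ weakly on the unit disk. Along a further subsequence, $\chi_m$ converges in $L^2$ to a function supported in that disk. Thus $\langle\chi_m,p_2\rangle\to0$, contradicting Eq.~(\ref{coer}). So (iii) applies, and the lower bound in Eq.~(\ref{main}) follows. The estimates for $m\ge1$ also cover $N_1=0$.

\medskip
{\it 5. Instability before $N_1=N_2$.} Now take $N_1=N_2\to\infty$. Along a subsequence, $\Lambda$ converges and $2\theta\to\Theta$ locally uniformly in $[0,1)$. Let $w=r(1-r^2)$, and let $\langle\cdot\rangle_w$ be the normalized average with weight $w$ on $(0,1)$. Equation~(\ref{wr}), the orthogonality of the components and $N_1=N_2$ give in the limit
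\begin{equation}
w\Theta'=-\Lambda\int_0^rw\sin\Theta\,\rmd r',\qquad
\langle\sin\Theta\rangle_w=\langle\cos\Theta\rangle_w=0.
\label{pend}
\end{equation}
It follows that $\Theta'$ vanishes at both ends, that $\Theta$ is not constant, and that $\Lambda>0$.

Integrating $(w^2\Theta'^2)'=2\Lambda w^2(\cos\Theta)'$ by parts gives $\langle(1-3r^2)\cos\Theta\rangle_w=0$. Also $\langle1-3r^2\rangle_w=0$. The mean square radius of the bright component therefore tends to exactly $1/3$. The trial function $f=re^{3\rmi\vartheta}$ has $|\nabla f|^2=10$, and so
\begin{equation}
\limsup\ell_{0,3}\le30.
\label{thirty}
\end{equation}

To bound $\Lambda$ from below, consider $\mathcal E=\Theta'^2-2\Lambda(1+\cos\Theta)$. Since $\mathcal E'=-2\Theta'^2w'/w$, it first decreases and then increases. It is non-positive at both ends, hence everywhere. Put $S=\langle\sin^2\Theta\rangle_w$ and $c_+=(\cos\Theta)_+$. Multiplying $-(w\Theta')'=\Lambda w\sin\Theta$ by $\sin\Theta$, and using $2\langle c_+\rangle_w=\langle|\cos\Theta|\rangle_w$, we find
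\[
S=\Lambda^{-1}\langle\Theta'^2\cos\Theta\rangle_w\le2\langle c_++c_+^2\rangle_w\le\sqrt{1-S}+2(1-S).
\]
This implies $S<5/6$.

Let $Y=\Theta-\langle\Theta\rangle_w$. Equation~(\ref{pend}) gives $\langle\cos Y\rangle_w=0$. The elementary inequality $\cos Y\ge\pi/4-Y^2/\pi$ then gives $\langle Y^2\rangle_w\ge\pi^2/4$. Moreover,
\[
\Lambda_{1,0}\langle Y^2\rangle_w\le\langle\Theta'^2\rangle_w=\Lambda\langle Y\sin\Theta\rangle_w\le\Lambda\sqrt{S\langle Y^2\rangle_w}.
\]
Hence $\Lambda\ge9\pi\sqrt{6/5}>30$. The argument applies to every subsequence, so Eq.~(\ref{thirty}) shows that $\lambda_{0,3}<\mu_1$ at $N_1=N_2$ for all large $N_2$.

Fix such an $N_2$. By step 4, $\lambda_{0,3}>\mu_1$ at $N_1=0$. There is thus a largest $N_1\in(0,N_2)$ at which $\lambda_{0,3}=\mu_1$. At that point $L\ge0$ in the sector $m=3$, with kernel spanned by $(\chi_3,0)$. Since $\phi_1\chi_3\not\equiv0$, we have $M>0$. For slightly larger $N_1$, $M$ remains positive while $\lambda_{0,3}<\mu_1$, and (v) gives an instability. This completes the proof of (A).

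\medskip
{\it 6. The near-linear limit.} Here we allow any $g_1,g_2>0$ and use degenerate perturbation theory, as in Refs.~\cite{kkc,xu,shell}. Let $s=N_2/(2\pi)$ be small and $\nu$ bounded. The radial levels $3$ and $1$ of $h$ are simple. The implicit function theorem therefore gives a branch of rings on which $\phi_j/\sqrt{N_j}$ and $\mu_j$ are analytic in $(N_1,N_2)$.

In the variables $u=(p+q)/2$ and $v=(p-q)/2$, the BdG operator is
\[
\begin{pmatrix}L+K&K\\-K&-L-K\end{pmatrix}.
\]
At $s=0$ it is self-adjoint with integer spectrum, and the perturbation has norm $O(s)$ uniformly in $m$. Each frequency thus lies within $O(s)$ of an integer $j$, and its normalized mode lies within $O(s)$ of the unperturbed eigenspace. Since $\Omega(\|u\|^2-\|v\|^2)$ is real, a non-real frequency requires an eigenspace containing both $u$- and $v$-type vectors. Up to $\Omega\to-\Omega$, this leaves $(j,m)=(0,0)$, $(0,2)$, $(1,1)$ and $(2,0)$.

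The block $(0,0)$ has dimension four and stays at $\Omega=0$. It is spanned by the two phase modes and the two generalized modes $(p,q)=(\partial_{N_k}\Phi,0)$.

Each of the other blocks is similar to a real matrix $j+\frac s8T_m+O(s^2)$ \cite{kato}. Let superscripts denote the oscillator level $(n,m)$. In the bases $(u_1^{02},v_1^{02})$, $(u_1^{11},v_1^{01},u_2^{01})$ and $(u_1^{20},v_1^{00},u_2^{10})$, the overlaps listed below give
\begin{gather}
T_2=\begin{pmatrix}-2&2g_1\nu\\-2g_1\nu&2\end{pmatrix},\qquad
T_1=\begin{pmatrix}-1&0&\sqrt{2\nu}\\0&0&0\\ \sqrt{2\nu}&0&-2\nu\end{pmatrix},\nonumber\\
T_0=\begin{pmatrix}g_1\nu-1&2g_1\nu&2\sqrt\nu\\-2g_1\nu&-4(g_1\nu+1)&-4\sqrt\nu\\2\sqrt\nu&4\sqrt\nu&0\end{pmatrix}.
\label{T}
\end{gather}
For small $s$, simple real eigenvalues of $T_m$ give real frequencies, and non-real ones give instabilities.

The eigenvalues of $T_2$ are $\pm2\sqrt{1-g_1^2\nu^2}$. This block is stable for $\nu<1/g_1$ and unstable for $\nu>1/g_1$.

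The eigenvalues of $T_1$ are $0$, $0$ and $-1-2\nu$. The last is simple and gives a real frequency. Of the other two frequencies, one is exactly $\Omega=1$, the Kohn mode $(p,q)=(\partial_x\Phi,-x\Phi)$. The remaining one is real because the trace is real.

The eigenvalues of $T_0$ are $0$ and the roots of $\xi^2+(3g_1\nu+5)\xi+4(1+3\nu)$. These roots are nonzero, and the discriminant is
\[
9(g_1\nu-1)^2+48(g_1-1)\nu.
\]
For $g_1\ge1$ it is positive throughout $0\le\nu<1/g_1$. For $g_1<1$ it is negative exactly on an interval that contains $1/g_1$ and begins at the value $\nu_c$ in Eq.~(\ref{nuc}). This proves (B).

\medskip
{\it 7. Intermediate atom numbers.} Return to equal couplings and the original units, and first set $N_1=0$. The scalar ground state $\phi_2/\sqrt{N_2}$ is analytic in $N_2$ on $[0,\infty)$. This follows from the implicit function theorem, since $H-\mu_2+2\phi_2^2$ is positive on the orthogonal complement of the ground state. Hence all $\lambda_{n,m}$ are analytic, and so are $a_m=\mu_1-\lambda_{0,m}$. For $m\ge1$ consider the three conditions
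\begin{equation}
a_m=0,\qquad a_m=\lambda_{n,m}-\mu_1\ \ (n\ge1),\qquad
\ker\big[H-\mu_2+2\phi_2^2-a_m^2(H-\mu_2)^{-1}\big]\ne\{0\},
\label{res}
\end{equation}
the last taken in sector $m$.

None of them holds at large $N_2$. For $m=1,2$ this follows from Eq.~(\ref{bounds}) and from $M-zL^{-1}>0$, because $a_m^2<z$ in the units of step 4. For $m\ge3$ it follows from $-(\lambda_{0,m}-\mu_2)<a_m<0$. By analyticity and the analytic Fredholm theorem \cite{rs}, each condition therefore holds on a set with no accumulation point in $[0,\infty)$.

Let $\mathcal R$ be the set of $N_2>0$ at which one of the conditions holds with $a_m\ge0$. Since $\lambda_{n,m}\ge2n+m+1$, only finitely many $(n,m)$ can contribute on a bounded interval. Thus $\mathcal R$ is finite.

Let $N_2\notin\mathcal R$. At $N_1=0$ the two components decouple in Eq.~(\ref{bdg}). In each of the finitely many sectors with $a_m>0$, the frequency $\Omega=a_m$ is then algebraically simple, with $p=(\chi_m,0)$ and $[p,p]<0$. Under a small change of $(N_1,N_2)$ it stays simple, hence real, and $[p,p]$ stays negative. These sectors are stable by (iv), and all others by (i) and (ii). Compactness gives a uniform window on compact subsets of $(0,\infty)\setminus\mathcal R$. Large and small $N_2$ are covered by (A) and (B), and (C) follows.

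{\it Explicit Computations.} It remains to verify Eqs.~(\ref{bounds}) and (\ref{T}), which can be done by hand. In sector $m$ we use the Zernike polynomials of degree $2k+m$, $k\ge0$, orthonormal on the unit disk. They diagonalize $-\nabla\cdot\rho_0\nabla$, as in the hydrodynamic theory of trapped condensates \cite{stringari}, with eigenvalues $d_k=4k(k+m+1)+2m$. By the Jacobi recurrence, multiplication by $\rho_0$ is tridiagonal. Its diagonal entries $\alpha_k$ and its $(k-1,k)$ entries $\beta_k$ are given by
\[
\alpha_k=\frac12\Big[1-\frac{m^2}{(2k+m)(2k+m+2)}\Big],\qquad
\beta_k^2=\frac{k^2(k+m)^2}{(2k+m)^2[(2k+m)^2-1]},
\]
with $\alpha_k=1/2$ for $m=0$.

The number of $\Lambda_{n,m}$ below $\lambda$ is the negative index of the form $\int\rho_0(|\nabla f|^2-\lambda|f|^2)$. Its restriction to $k<J$ has the pivots
\[
\pi_0=d_0-\lambda\alpha_0,\qquad\pi_k=d_k-\lambda\alpha_k-\lambda^2\beta_k^2/\pi_{k-1}.
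\]
The index is at least the number of negative pivots. On $k\ge J$ the form is at least $d_J-\lambda$, because $\rho_0\le1$. If $d_J>\lambda$, completing the square shows that the index is at most the number of negative pivots after $\pi_{J-1}$ is lowered by $\kappa=\lambda^2\beta_J^2/(d_J-\lambda)$. We obtain
\[
\begin{array}{ccc|l|c|l}
m&\lambda&J&\ \pi_0,\dots,\pi_{J-1}&\kappa&\ \text{conclusion}\\ \hline
0&39/2&3&\ -39/4,\ 3/2,\ -53/20&\text{not needed}&\ \Lambda_{1,0}<39/2\\
0&18&3&\ -9,\ 2,\ 21/5&243/350&\ \Lambda_{1,0}>18\\
1&5&1&\ 1/3&25/162&\ \Lambda_{0,1}>5\\
1&34&3&\ -28/3,\ 351/70,\ 3.65\ldots&867/343&\ \Lambda_{1,1}>34\\
3&20&1&\ 2&16/9&\ \Lambda_{0,3}>20
\end{array}
\]
The inequalities are strict because all signs survive a small change of $\lambda$. This proves Eq.~(\ref{bounds}).

For Eq.~(\ref{T}), write the oscillator states as $\pi^{-1/2}P_{nm}e^{-X/2+\rmi m\vartheta}$ with $X=r^2$, and let $D=P_{10}$. A quartic overlap equals $(2\pi)^{-1}$ times the average of the product of the four $P$'s, where $\overline{X^k}=k!/2^k$. This gives
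\[
\begin{array}{c|cccccc}
nm&00&10&20&01&11&02\\ \hline
P&\ 1\ &\ 1-X\ &\ 1-2X+X^2/2\ &\ \sqrt X\ &\ (2-X)\sqrt{X/2}\ &\ X/\sqrt2\\
\overline{P^2}&1&1/2&3/8&1/2&3/8&1/4\\
\overline{D^2P^2}&1/2&1/2&5/16&1/4&1/4&1/4
\end{array}
\]
together with $\overline{D^2P_{20}}=1/4$, $\overline{DP_{01}P_{11}}=\sqrt2/8$ and $\overline{DP_{01}^2}=\overline{D^2P_{01}P_{11}}=0$. To first order, $\mu_1=3+s(g_1\nu+1)/2$ and $\mu_2=1+s(g_2+\nu/2)$. Projecting the BdG operator onto the three bases yields Eq.~(\ref{T}), and $g_2$ cancels throughout.

We can now compare with the published numerics. For the rubidium value $g_1=1.03$, Eq.~(\ref{nuc}) gives $\nu_c\approx0.97$. This $m=2$ threshold is the stripe bifurcation already described by the two-mode model of Ref.~\cite{source}. Statement (B) adds that near the linear limit no other mode destabilizes the ring earlier. If the two species are exchanged, so that $g_1=0.97$, a radial oscillatory instability comes first, at $\nu_c\approx0.69$. The two-mode model does not contain this mode. A one-dimensional counterpart was found in Ref.~\cite{xu}, and an oscillatory instability preceding the stripe bifurcation was seen at finite amplitude in Ref.~\cite{deflation}.

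The zero mode of step 5 adds a term $\propto\rmi\cos3\vartheta$ to the dark component and turns its nodal circle into six vortices. It corresponds to the hexagon that bifurcates first for $N_2\gtrsim42$ in Ref.~\cite{source}. We have not proved that it is the first instability at large $N_2$.

{\it Conclusions.} We have proved that a bright component stabilizes the ring dark soliton, and that the effect extends far beyond weak nonlinearity. For equal couplings a stability window exists for all but finitely many $N_2$, and its length is of exact order $N_2$ in the Thomas-Fermi regime. Near the linear limit its end is given by Eq.~(\ref{nuc}) for all repulsive couplings.

The stability obtained is spectral, and the constants $c$ and $N_*$ are not explicit. The rings shown to be stable at large density have a bright majority and a width comparable to that of the cloud, unlike the thin rings of the particle picture in Ref.~\cite{source}. The set $\mathcal R$ is not empty: at $N_1=0$, the combination $\lambda_{0,1}+\lambda_{1,1}-2\lambda_{1,0}$ equals $-N_2/(16\pi)+O(N_2^2)$ for small $N_2$ and is positive for large $N_2$. Whether an instability grows out of this resonance remains open. It would also be of interest to treat unequal couplings at large density, and to extend the method to the DB shells of Ref.~\cite{shell}.

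\end{document}
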